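\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prob}{RH problem}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Painlev\'e transcendents and the onset of the collisionless shock in the
defocusing mKdV equation with non-zero boundary conditions}
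\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the defocusing modified Korteweg--de Vries (mKdV) equation
$q_t-6q^2q_x+q_{xxx}=0$, with $q(x,0)-\tanh x\in H^{4,4}(\RR)$, near the ray $x=-6t$.
The known Painlev\'e term of order $t^{-1/3}$ in the region $|x+6t|<Ct^{1/3}$ turns out to
vanish identically. We find the true leading term, which has order $t^{-2/3}$, and give uniform
asymptotics in the larger region $|x+6t|\le t^{1/3+\delta_0}$ for some $\delta_0>0$.
For generic data the Hastings--McLeod solution describes $q$ down to
$x+6t\sim-(3t/2)^{1/3}(\log t)^{2/3}$. A train of $\sech^2$ pulses with explicit positions
begins there and merges into a modulated elliptic wave, and the three descriptions leave no gap.
For the KdV equation, the same proof gives the asymptotics in the zone between the
Painlev\'e region and the collisionless shock region.

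\medskip\noindent
\emph{Keywords:} defocusing mKdV equation, Riemann--Hilbert problem, Painlev\'e
transcendents, collisionless shock, long-time asymptotics.

\noindent\emph{Mathematics Subject Classification:} 35Q53; 35Q15; 35B40; 35C20; 33E17.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the behaviour near the ray $x=-6t$, as $t\to+\infty$, of the solution of
\begin{align}
&q_t-6q^2q_x+q_{xxx}=0,\label{mkdv}\\
&q(x,0)=q_0(x),\qquad q_0-\tanh\in H^{4,4}(\RR).\label{data}
\end{align}

For decaying data, the Painlev\'e II region of \eqref{mkdv} was found by Segur and Ablowitz
\cite{SA}, justified by Deift and Zhou \cite{DZ}, and expanded to all orders by Charlier and
Lenells \cite{CL}. For the boundary conditions $q\to\pm1$, the sectors on either side of
$x=-6t$ were treated in \cite{ZXF,XZF}. Wang, Xu and Fan \cite{WXF} then considered the
region $|x/t+6|t^{2/3}<C$. Their main theorem states that
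\begin{equation}\label{old}
q(x,t)=-1+(3t)^{-1/3}u(s)\cos\varphi_0+\OO(t^{-1/2+\epsilon})\qquad(\epsilon>0),
\end{equation}
where $s=(x+6t)(3t)^{-1/3}$, $u$ solves Painlev\'e II, and $\varphi_0$ is a scattering phase.
More recent work on transition regions of \eqref{mkdv} concerns step-like data \cite{FWZ1}
and finite-genus backgrounds \cite{FLY}.

The Miura map \cite{Mi} relates \eqref{mkdv}--\eqref{data} to the KdV equation with decaying
data. For generic KdV data, Ablowitz and Segur \cite{AS} found formally that a collisionless
shock lies to the left of the Painlev\'e region. Deift, Venakides and Zhou \cite{DVZ} obtained
the modulated cnoidal wave in the shock, with its phase, by Riemann--Hilbert (RH) methods.
Shocks of this kind for other equations are studied in \cite{XYZ,FWZ2}. The elliptic curve of
\cite{DVZ} degenerates at both ends of the shock; see \cite{AM}. Trogdon, Olver and Deconinck
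\cite{TOD} singled out the zone between the Painlev\'e region and the shock as one with no
known asymptotics, and treated it numerically. We know of no rigorous asymptotics across this
zone, for either equation.

Two questions therefore remain for \eqref{mkdv}--\eqref{data}. What is the first non-zero
correction to $q=-1$, given that the one in \eqref{old} vanishes (Remark \ref{zero})? And where
and how does the Painlev\'e description break down? Theorem \ref{main} answers both, under the
hypothesis of \cite{WXF} and for $|s|\le t^{\delta_0}$.
\begin{itemize}
\item The correction is $\frac12(3t)^{-2/3}(u'-u^2)$. For bounded $s$ the error is
$\OO(t^{-1})$, and for generic data it is $\OO(t^{-4/3})$ after an explicit shift of $x$.
\item For generic data this formula holds for $s\ge-(1-\epsilon)s_*$, where
$s_*=2^{-1/3}(\log t)^{2/3}$. It fails at $s\sim-s_*$, where a train of $\sech^2$ pulses begins.
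\item Beyond the first pulses, $q$ is a modulated elliptic wave. The error bound is uniform
towards both degenerations of the elliptic curve.
\end{itemize}
For bounded $s$, and in the interior of the shock, the leading terms are those which the Miura
map suggests from \cite{AS,DVZ}. The main new result is the passage between these two regions.
It appears to be new for KdV as well (Corollary \ref{kdv}). We do not treat the range
$t^{\delta_0}\le -s\ll t^{2/3}$.

There are two difficulties. First, the reflection coefficient has few derivatives, while in the
generic case the inverse of the Marchenko operator can be as large as about $t^{2/3}$. We use
positivity to show that only two Taylor coefficients of the reflection coefficient matter.
This leaves one model with entire data. Second, the elliptic parametrix of the model is
unbounded as its band closes. We bound it by the maximum principle and absorb the growth by a
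constant conjugation.

Several tools come from earlier work. For Hankel operators in KdV theory see \cite{GR}. The
$g$-function of Section \ref{shock} is that of \cite{DVZ}, written in the energy variable.
Parametrices built from orthogonal polynomials were used for pulse trains by Claeys and Grava
\cite{CG} and by Bertola and Minakov \cite{BM}. Bothner \cite{B1,B2} analysed the closely
related transition from the Ablowitz--Segur to the Hastings--McLeod transcendent. There the
analogue of $1-|R|^2$ is a small constant, whereas here it vanishes at the point where the new
band opens.

Section \ref{forward} treats the forward scattering transform. Section \ref{inverse} removes
the solitons, reduces the problem to the model and derives its RH problem. Section
\ref{analysis} solves this RH problem asymptotically and ends with Theorem \ref{main}.

\begin{remark}\label{zero}
In \cite{WXF}, $\varphi_0=\arg\tilde r(1)$ and $u\sim-|\tilde r(1)|\Ai$, where
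$\tilde r=\bar r\,\delta_+^{-2}/(1-|r|^2)$ is extended continuously to $z=1$. The symmetries
listed there give $r(1/z)=-\overline{r(z)}$ and $\delta_+(1/z)=\overline{\delta_+(z)}$ for real
$z$. Hence $\tilde r(1)\in i\RR$ and $u\cos\varphi_0\equiv0$. So \eqref{old} is the bound
$q=-1+\OO(t^{-1/2+\epsilon})$. Theorem \ref{main} also shows that generic data do produce a
shock region, contrary to \cite[Remark 1.1]{WXF}.
\end{remark}

\paragraph{Notations.}
\begin{itemize}
\item $\langle x\rangle=(1+x^2)^{1/2}$, $L^{p,j}=\{f:\langle x\rangle^jf\in L^p\}$ and
$H^{k,j}=H^k\cap L^{2,j}$. The Hardy space of the upper half-plane is $\mathcal H^2$.
\item $\sigma_1,\sigma_3$ are the Pauli matrices. Powers take principal values. On $\RR$,
the subscripts $\pm$ in RH problems denote limits from above and below.
\item $y=x+6t$, $h=(3t)^{-1/3}$ and $s=h(y+y_0)$, with $y_0$ as in \eqref{y0}. We put
$\tau=(|s|/2)^{3/2}$ for $s<0$ and $\tau=0$ for $s\ge0$.
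\item $L$ denotes a quantity $C'\langle s\rangle^{C}$, with $C$ absolute and $C'$ depending on
$q_0$. It may change from line to line. Only finitely many exponents occur, so we can fix an
absolute $\delta_0>0$ such that every $L$ is at most $h^{-1/10}$ when $|s|\le2t^{\delta_0}$ and
$t$ is large. We work in this range throughout.
\end{itemize}

\section{Forward Scattering Transform}\label{forward}

\subsection{Jost functions}

The Miura transform $v=q^2-1-q_x$ solves $v_t-6vv_y+v_{yyy}=0$ in the variables $(y,t)$. The
operator
\[
\mathcal L=-\partial_y^2+v=(-\partial_y+q)(\partial_y+q)-1
\]
has lowest eigenvalue $-1$, with eigenfunction $\exp(-\int q\,dy)$. Let
$e_\pm(y,k)=e^{\pm iky}m_\pm(y,k)$ be the Jost solutions of $\mathcal Le=k^2e$, with
$m_\pm\to1$ as $y\to\pm\infty$. They are equivalent to the matrix Jost functions $\Phi_\pm(z)$
of \cite{WXF}: for $k=(z-z^{-1})/2$ and $t=0$,
\[
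(1,-1)\Phi_{+,1}=(1+i/z)e_+,\qquad (1,-1)\Phi_{-,2}=-(1+i/z)e_-.
\]

\subsection{Scattering data}

Write $\{f,g\}=fg'-f'g$. At $t=0$ set
\begin{equation}\label{TR}
W(k)=\{e_-(k),e_+(k)\},\qquad T=\frac{2ik}{W},\qquad R=-\frac{\{e_-(k),e_+(-k)\}}{W}.
\end{equation}
An integration by parts shows that $q_0'\in L^{2,2}$. So $v(\cdot,0)\in L^{1,1}$ and the theory
of \cite{DT} applies. On $\RR$ we have $|T|^2+|R|^2=1$, $R(-k)=\overline{R(k)}$,
$R=\OO(1/k)$, and $W(k)\neq0$ for $k\ne0$. In the upper half-plane $T$ has finitely many poles
$i\kappa_j$. They are simple, and the $-\kappa_j^2\in[-1,0)$ are the eigenvalues of $\mathcal L$.

In terms of the coefficients $\mathsf a,\mathsf b$ and $r=\mathsf b/\mathsf a$ of \cite{WXF},
we have $T=(z+i)/((z-i)\mathsf a)$ and $R=\bar{\mathsf b}T$. The data are \emph{generic} if
$W(0)\ne0$, that is, if $|r(\pm1)|=1$. In that case $R(0)=-1$. Otherwise
$R(0)=ir(1)\in(-1,1)$.

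Let $\mathcal M_\alpha$ be the Banach algebra of functions $\int e^{2ik\xi}d\mu(\xi)$ with norm
$\int(1+|\xi|)^\alpha d|\mu|$. Let $\mathcal W_\alpha$ be the subalgebra in which $\mu$ is a
point mass at $0$ plus an $L^1$ density. By Wiener's lemma, an element of $\mathcal W_\alpha$
which is bounded away from zero is invertible in $\mathcal W_\alpha$. The next lemma is in the
spirit of \cite{EHT}, but avoids putting the weight on $q_0'$.

\begin{lemma}\label{wiener}
In the generic case $R\in\mathcal W_{7/3}$ and $1-|R(k)|\gtrsim\min(k^2,1)$. In the non-generic
case $R\in\mathcal W_{4/3}$ and $\sup|R|<1$.
\end{lemma}

\begin{proof}
Let $\alpha=7/3$. For $y\ge0$ put $p=q_0-1$, so that $v=2p+p^2-p'$. The vector
$Y=e^{-iky}\big(e_+,\,(e_+'+pe_+)/(1-ik)\big)^{\rm T}$ satisfies, with $\eta=y'-y$,
\[
Y(y)=\begin{pmatrix}1\\ \frac{ik}{1-ik}\end{pmatrix}-\int_y^\infty e^{ik\eta}
\mat{\cos k\eta}{-(1-ik)\frac{\sin k\eta}{k}}{\frac{k\sin k\eta}{1-ik}}{\cos k\eta}
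\mat{-1}{0}{\frac2{1-ik}}{1}p(y')Y(y')\,dy'.
\]
Since $e^{ik\eta}k^{-1}\sin k\eta=\int_0^\eta e^{2ik\xi}d\xi$, the kernel has
$\mathcal M_\alpha$ norm $\OO(\langle y'\rangle^{1+\alpha}|p(y')|)$. This is integrable, because
$p\in L^{2,4}(\RR_+)$ and $\alpha<5/2$. So the Volterra series converges in $\mathcal M_\alpha$.
The half-line $y\le0$ is treated in the same way with $p=q_0+1$. Thus $e_\pm(0,k)$ and
$e_\pm'(0,k)/(1-ik)$ lie in $\mathcal M_\alpha$. They lie in $\mathcal W_0$ by the transformation
operators \cite{DT}, and hence in $\mathcal W_\alpha$. Therefore both Wronskians in \eqref{TR},
divided by $1-ik$, lie in $\mathcal W_\alpha$.

In the generic case $|W/(1-ik)|\asymp1$, which gives both claims. In the non-generic case both
Wronskians vanish at $0$. If $\varphi\in\mathcal W_\alpha$ and $\varphi(0)=0$, then
$\varphi/k\in\mathcal W_{\alpha-1}$, since its density is a multiple of the tail of $\mu$. So
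both Wronskians divided by $k$ lie in $\mathcal W_{4/3}$. As $|W/k|=2/|T|\ge2$, the claims follow.
\end{proof}

Define $\mathcal B(k)=\prod_j(k-i\kappa_j)/(k+i\kappa_j)$ and
\begin{equation}\label{y0}
\widetilde R=R\,\mathcal B^2e^{-2iky_0},\qquad
y_0=\begin{cases}\frac i2(R\mathcal B^2)'(0)&\text{in the generic case},\\
0&\text{otherwise}.\end{cases}
\end{equation}
The number $y_0$ is real. In the generic case $\widetilde R'(0)=0$ and $\widetilde R''(0)$ is
real. Then $|\widetilde R|^2=1-4k^2/|W|^2$ gives
\begin{equation}\label{taylor}
\widetilde R(k)=-1+2W(0)^{-2}k^2+o(k^2).
\end{equation}
In this case we set
\[
\gamma=2h^2/W(0)^2,\qquad \eps=\gamma|s|.
\]

\subsection{Time evolution of the scattering data}

The flow keeps $q-\tanh$ in $H^{4,2}$, by the weighted energy estimate of \cite{Ka}. It
conserves $\int(q_x^2+(q^2-1)^2)dx$, so $\sup_t\|q\|_\infty<\infty$. We quote the following
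standard facts. They are those of \cite[Section 2]{WXF} and \cite{ZXF}, written in the
Schr\"odinger form of \cite{DT}.

\begin{lemma}\label{ist}
For each $t$, the functions $m_+-1$ and $\mathcal BTm_--1$ belong to $\mathcal H^2$, and
\begin{equation}\label{scat}
T(k)m_-(k)=m_+(-k)+R(k)e^{8ik^3t+2iky}m_+(k),\qquad k\in\RR.
\end{equation}
Moreover $-2ik(m_+-1)\to\int_y^\infty v$ as $k\to i\infty$, and
$\|e_+(\cdot,i\kappa_j)\|_{L^2}=c_je^{-4\kappa_j^3t}$ with constants $c_j>0$.
\end{lemma}

Let $\psi$ be the normalized eigenfunction for $-\kappa_j^2$, and let $\chi=\psi'+q\psi$. Then
$\|\chi\|_2\le1$ and $\chi'=q\chi-(1-\kappa_j^2)\psi$. So $\psi$ and $\chi$ are bounded in $H^1$,
and $\psi,\psi'$ are bounded pointwise, uniformly in $t$. In our range of $y$ it follows that
\begin{equation}\label{small}
|m_+(y,i\kappa_j)|+|\partial_ym_+(y,i\kappa_j)|\lesssim e^{\kappa_jy-4\kappa_j^3t}\lesssim e^{-ct}.
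\end{equation}

\section{Inverse Scattering and the RH Problem}\label{inverse}

\subsection{The Marchenko operator}

Put $k=h\zeta$ and $\theta=\frac43\zeta^3+s\zeta$, so that $8k^3t+2k(y+y_0)=2\theta$. For
$\varrho=\int e^{2ik\xi}d\mu\in\mathcal W_{4/3}$ define
\[
F[\varrho](\sigma)=\frac1\pi\int_\RR\varrho(h\zeta)e^{i(\frac83\zeta^3+2\sigma\zeta)}d\zeta
=\int\Ai(\sigma+h\xi)\,d\mu(\xi),\qquad F=F[\widetilde R].
\]
The function $F$ is real. For a function $\varphi$ on $\RR$, write
$\varphi_s(\xi)=\varphi(s+\xi)$ for $\xi>0$, and
\[
\|\varphi\|_s=|\varphi(s)|+\|(1+\xi)^{1/2}\varphi_s\|_{L^2(\RR_+)}.
\]
This norm dominates the Hilbert--Schmidt norm of the kernel $\varphi(s+\xi+\xi')$ on
$L^2(\RR_+)$. We have $\|\Ai^{(j)}\|_s\lesssim\langle s\rangle^{3/4+j/2}$, and for $j=0,1$ the
exponent is less than $4/3$. Apply Taylor's formula to $\Ai^{(j)}(\cdot+h\xi)$ when $|h\xi|\le1$,
and bound each term separately when $|h\xi|>1$. For $j=0,1$ this gives
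\begin{equation}\label{F1}
\|F[\varrho]^{(j)}-\varrho(0)\Ai^{(j)}\|_s\le Lh.
\end{equation}
In the generic case, Lemma \ref{wiener} and \eqref{taylor} give in the same way
\begin{equation}\label{F2}
\|F^{(j)}-F_\gamma^{(j)}\|_s\le Lh^{7/3},\qquad F_\gamma:=-\Ai-\tfrac\gamma4\Ai''.
\end{equation}

Let $H$ and $A$ be the operators on $L^2(\RR_+)$ with kernels $F(s+\xi+\xi')$ and
$\Ai(s+\xi+\xi')$, and let $P=1+H$. Let $\langle\cdot,\cdot\rangle$ be the bilinear pairing.
When $P$ is invertible, put
\[
[\varphi,\psi]=\langle\varphi_s,P^{-1}\psi_s\rangle,\qquad V(s)=\partial_s\big(F(s)-[F,F]\big).
\]
We write $P_\gamma$ and $V_\gamma$ for the same objects built from $F_\gamma$.

\begin{lemma}
If $P$ is invertible and $\varphi,\psi\in C^1$ have finite norms $\|\cdot\|_s$ together with
their derivatives, then
\begin{equation}\label{ident}
2\partial_s[\varphi,\psi]=[\varphi',\psi]+[\varphi,\psi']
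-\big(\varphi(s)-[F,\varphi]\big)\big(\psi(s)-[F,\psi]\big).
\end{equation}
In particular,
\begin{equation}\label{V}
V=F'(s)-[F,F']+\tfrac12\big(F(s)-[F,F]\big)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\dot H=\partial_sH$. Integration by parts gives $\dot H\psi_s=-H\psi'_s-\psi(s)F_s$ and
$\dot HH+H\dot H=-F_s\otimes F_s$. The second identity says that
$2\dot H=\dot HP+P\dot H+F_s\otimes F_s$. Using $P^{-1}H=1-P^{-1}$, we obtain
\begin{align*}
2\langle P^{-1}\varphi_s,\dot HP^{-1}\psi_s\rangle
={}&\varphi(s)\psi(s)+[\varphi',\psi]+[\varphi,\psi']\\
&-\psi(s)[F,\varphi]-\varphi(s)[F,\psi]+[F,\varphi][F,\psi].
\end{align*}
Subtracting this from $2[\varphi',\psi]+2[\varphi,\psi']$ gives \eqref{ident}.
\end{proof}

From now on, $u$ is the solution of
\begin{equation}\label{PII}
u''=su+2u^3,\qquad u(s)\sim-R(0)\Ai(s)\quad(s\to+\infty).
\end{equation}
In the generic case it is the Hastings--McLeod solution.

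\begin{proposition}\label{reduce}
The operator $P$ is positive, $\|P^{-1}\|\le Lh^{-2}$, and $[F,F]+|V|\le L$. In the non-generic
case $V=u^2-u'+\OO(Lh)$. In the generic case $P_\gamma$ is invertible, and
\[
V=u^2-u'+\OO(Lh^2e^{8\tau/3}),\qquad V=V_\gamma+\OO(Lh^{1/3}),\qquad |V_\gamma'|\le L.
\]
\end{proposition}

\begin{proof}
Let $\varphi\in L^2(\RR_+)$ be real with norm one, and let
$\hat\varphi(\zeta)=\int\varphi e^{2i\zeta\xi}d\xi$. Then
\begin{equation}\label{form}
\langle\varphi,P\varphi\rangle=\frac1\pi\int\big(|\hat\varphi|^2
+\widetilde R(h\zeta)e^{2i\theta}\hat\varphi^2\big)d\zeta
\ge\frac1\pi\int\big(1-|R(h\zeta)|\big)|\hat\varphi|^2d\zeta.
\end{equation}
In the non-generic case this gives $P\ge c>0$. All claims then follow from \eqref{F1},
\eqref{V} and \eqref{VAS}. We now assume that the data are generic, so that $\|H+A\|\le Lh^2$.

\textbf{Step 1: A lower bound.} Suppose that $\langle\varphi,P\varphi\rangle\le1/2$. Then
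$\|H\varphi\|\ge1/2$, so $\|A\varphi\|\ge2/5$. Let $\Xi=|s|+C$, with $C$ so large that
$\|A1_{(\Xi,\infty)}\|\le1/5$. Since $\|A\|\le1$, we get $\|\varphi\|_{L^2(0,\Xi)}\ge1/5$. The
part of $\varphi$ with frequencies $|\zeta|\le(100\,\Xi)^{-1}$ is bounded pointwise by
$(100\,\Xi)^{-1/2}$, so its norm on $(0,\Xi)$ is at most $1/10$. The remaining part therefore has
norm at least $1/10$. By \eqref{form} and Lemma \ref{wiener}, $P\ge ch^2\Xi^{-2}$. By \eqref{F2},
a bound of the same form holds for $P_\gamma$.

\textbf{Step 2: The brackets are bounded.} By Step 1,
\[
1-A^2\le2(1-A)\le2P+Lh^2\le LP,\qquad\text{so}\qquad P^{-1}\le L(1-A^2)^{-1}.
\]
Now \eqref{TW} gives $[\Ai^{(j)},\Ai^{(j)}]\le L$ for $j\le2$, and \eqref{gap} gives
$\|P^{-1}\|\le Le^{8\tau/3}$. Since $\|F^{(j)}+\Ai^{(j)}\|_s\le Lh^2$, Step 1 and the
Cauchy--Schwarz inequality show that all brackets of $F$ and $F'$ are $\OO(L)$. Hence $|V|\le L$.
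For $F_\gamma$ the same argument also covers $F_\gamma''$, and \eqref{ident} gives
$|V_\gamma'|\le L$.

\textbf{Step 3: Comparison.} Let $F_*$ be $F_\gamma$ or $-\Ai$, with operator $P_*$ and
potential $V_*$. The brackets of $F_*$ and $F_*'$ formed with $P_*$ are $\OO(L)$ by Step 2. Use
$P^{-1}-P_*^{-1}=P^{-1}(P_*-P)P_*^{-1}$ and
$\|P^{-1}\varphi_s\|^2\le\|P^{-1}\|[\varphi,\varphi]$ in \eqref{V}. We find
\[
|V-V_*|\le L\max\big(\|P^{-1}\|,\|P_*^{-1}\|\big)\big(\|F-F_*\|_s+\|F'-F_*'\|_s\big).
\]
This is at most $Lh^{-2}h^{7/3}$ for $F_*=F_\gamma$. It is at most $Le^{8\tau/3}h^2$ for
$F_*=-\Ai$, and in that case $V_*=u^2-u'$ by \eqref{VAS}.
\end{proof}

\subsection{Removing poles and recovering the solution}

\begin{proposition}\label{recover}
We have $v(y,t)=h^2V(s)+\OO(e^{-ct})$ and
\begin{equation}\label{qV}
q(x,t)=-1-h^2\int_0^{h^{-1/2}}e^{-2\xi}\,V(s-h\xi)\,d\xi+\OO(Lh^4).
\end{equation}
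\end{proposition}

\begin{proof}
\textbf{Step 1: Removing poles.} By Lemma \ref{ist} there is $B\in L^2(\RR_+)$ with
\[
\frac{m_+}{\mathcal B}=1+\int_0^\infty B(\xi)e^{2i\zeta\xi}d\xi+\sum_j\frac{\alpha_j}{k-i\kappa_j},
\qquad\alpha_j=\frac{m_+(y,i\kappa_j)}{\mathcal B'(i\kappa_j)}.
\]
By \eqref{small}, $\alpha_j$ and $\partial_y\alpha_j$ are $\OO(e^{-ct})$. Put
$\widehat m=\mathcal BTm_-$. Multiplying \eqref{scat} by $\mathcal B(k)=1/\mathcal B(-k)$ gives
\begin{equation}\label{scat2}
\widehat m(k)=(m_+/\mathcal B)(-k)+\widetilde R(k)e^{2i\theta}(m_+/\mathcal B)(k).
\end{equation}
Projection onto the orthogonal complement of $\mathcal H^2$ yields
\[
PB=-F_s-\sum_j\alpha_j(F_j)_s,\qquad F_j=F[\widetilde R/(k-i\kappa_j)].
\]
So $B$ is continuous, and $B(0)=-F(s)+[F,F]-\sum_j\alpha_j(F_j(s)-[F,F_j])$. Letting
$k\to i\infty$ gives
\[
\int_y^\infty v=hB(0)-2i\sum_j\alpha_j-4\sum_j\kappa_j.
\]
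Differentiate in $y$. By \eqref{F1}, \eqref{ident} and Proposition \ref{reduce}, the
coefficients of the $\alpha_j$ and their derivatives are bounded by a power of $t$. This proves
the formula for $v$.

\textbf{Step 2: Inverting the Miura map.} Let $w=-1-q$, so that
\begin{equation}\label{ric}
w'+2w+w^2=v.
\end{equation}
Since $e_-(y,i)$ is a multiple of $\exp(-\int q)$, we also have
$w=\partial_y\log\widehat m(y,i)$. Put $\widehat F=F[\widetilde R/(1+ik)]$. Cauchy's formula and
\eqref{scat2} give
\[
\widehat m(y,i)=1+\tfrac h2\big(\widehat F(s)-[\widehat F,F]\big)+\OO(e^{-ct}).
\]
Here $\|\widehat F-F\|_s\le Lh$ by \eqref{F1}, and $\|P^{-1}F_s\|\le Lh^{-1}$. Hence
$\widehat m(y,i)=1+\OO(Lh)$.

By the mean value theorem, $|w|\le1/2$ at some point within distance $1$ of $y-2h^{-1/2}$. As
long as $|w|\le1$, equation \eqref{ric} gives $|w|'\le-|w|+Lh^2$. So $|w|\le Lh^2$ on
$[y-h^{-1/2},y]$. Duhamel's formula for \eqref{ric} on this interval gives \eqref{qV}.
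\end{proof}

\subsection{A basic RH problem}

It remains to find $V_\gamma(s)$ for $s\le-1$. Let now $B=-P_\gamma^{-1}(F_\gamma)_s$. This
function is smooth and decays faster than any exponential, so
$m(\zeta)=1+\int_0^\infty Be^{2i\zeta\xi}d\xi$ is entire. Put $\rho=1-\gamma\zeta^2$. Let $\Gamma$
run from $\infty e^{i(\pi-\phi)}$ through $0$ to $\infty e^{i\phi}$, for any $\phi\in(0,\pi/3)$.
The equation for $B$ reads $B(\xi)=\frac1\pi\int_\Gamma\rho e^{2i\theta}m\,e^{2i\zeta\xi}d\zeta$.
Therefore
\begin{equation}\label{cauchy}
1-\frac1{2\pi i}\int_\Gamma\frac{(\rho e^{2i\theta}m)(\zeta')}{\zeta'-\zeta}d\zeta'=
\begin{cases}m(-\zeta)&\text{below }\Gamma,\\
m(-\zeta)-\rho e^{2i\theta}m(\zeta)&\text{above }\Gamma.\end{cases}
\end{equation}
Set $\zeta=i(|s|\lambda/2)^{1/2}$. Then
\[
i\theta=\tau\vartheta,\quad\vartheta=\tfrac43\lambda^{3/2}+2\lambda^{1/2},\qquad
\rho=1+\tfrac{\eps\lambda}2,\qquad
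\varpi:=1-\rho^2=-\eps\lambda\big(1+\tfrac{\eps\lambda}4\big).
\]
Define $f=e^{i\theta}m(\zeta)$, $\check f=e^{-i\theta}m(-\zeta)$ and $g=\check f-\rho f$. For
$b\in(0,1]$ let $\Sigma_b$ be the pair of rays $-b+e^{\pm2\pi i/3}\RR_+$. Put $\Psi=(f,\check f)$
to the left of $\Sigma_b$ and $\Psi=(f,g)$ to the right. This row vector solves the following problem.

\begin{prob}\label{rhp}
The vector $\Psi$ is analytic off $\Sigma_b\cup(-\infty,0]$ and locally bounded, and has these
properties.
\begin{itemize}
\item Jump conditions:
\begin{equation}\label{jump}
\begin{gathered}
\Psi_{\rm left}=\Psi_{\rm right}\mat1\rho01\ \text{on }\Sigma_b,\qquad
\Psi_+=\Psi_-\sigma_1\ \text{on }(-\infty,-b),\\
\Psi_+=\Psi_-\mat\rho\varpi1{-\rho}\ \text{on }(-b,0).
\end{gathered}
\end{equation}
\item As $\lambda\to0$, $\Psi_2=\OO(\lambda^{1/2})$.
\item As $\lambda\to\infty$,
$\Psi\sim\big(e^{\tau\vartheta}\mathsf m(\sqrt\lambda),e^{-\tau\vartheta}\mathsf m(-\sqrt\lambda)\big)$
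for one formal series $\mathsf m(z)=1+\sum_{j\ge1}\mathsf m_jz^{-j}$.
\end{itemize}
\end{prob}

The jumps follow from $f_\pm=\check f_\mp$, and the expansion follows from \eqref{cauchy}.
Integration by parts gives $m\sim1-B(0)/(2i\zeta)+B'(0)/(2i\zeta)^2+\cdots$, and \eqref{V} says
that $V_\gamma=\frac12B(0)^2-B'(0)$. So we have the reconstruction formula
\begin{equation}\label{recon}
\Psi_1\Psi_2=1-\frac{V_\gamma(s)}{|s|\lambda}+\OO(\lambda^{-2}).
\end{equation}

\section{Long-time Analysis in the Transition Region}\label{analysis}

\subsection{A small-norm RH problem}

We shall compare $\Psi$ with a $2\times2$ parametrix $\Pi$. Near infinity $\Pi$ will have
determinant $2\sqrt\lambda$ and rows
$(e^{\tau\vartheta}\mathsf p_j(\sqrt\lambda),e^{-\tau\vartheta}\mathsf p_j(-\sqrt\lambda))$, where
$\mathsf p_1(z)=1+\OO(1/z)$ and $\mathsf p_2(z)=-z+\OO(1)$ are Laurent series. Define $p_0$ and
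$w_0$ by
\[
\Pi_{11}\Pi_{12}=1+p_0/\lambda+\OO(\lambda^{-2}),\qquad
\Pi_{11}\Pi_{22}+\Pi_{12}\Pi_{21}\to w_0.
\]
By parity in $\sqrt\lambda$, the vector $E=\Psi\Pi^{-1}$ equals
$(1,0)+(E_1,E_2)/\lambda+\OO(\lambda^{-2})$. Then \eqref{recon} becomes
\begin{equation}\label{VE}
-V_\gamma/|s|=p_0+2E_1+w_0E_2-E_2^2.
\end{equation}

\begin{lemma}\label{sn}
Suppose that $E$ is bounded, and analytic off a bounded number of segments, rays and circles, on
which it has the jump $I+\Delta$. For $c_0\ge1$ put
$\widetilde\Delta=c_0^{-\sigma_3/2}\Delta c_0^{\sigma_3/2}$. If $\|\widetilde\Delta\|_\infty$ is
smaller than an absolute constant, then
\[
c_0^{1-j}|E_j|\lesssim\|\widetilde\Delta_{1j}\|_1
+\|\widetilde\Delta_{1\bullet}\|_2\|\widetilde\Delta_{\bullet j}\|_2,\qquad j=1,2,
\]
where $\widetilde\Delta_{1\bullet}$ is the first row and $\widetilde\Delta_{\bullet j}$ is the
$j$-th column.
\end{lemma}

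\begin{proof}
These contours have bounded Ahlfors constants, so the Cauchy operator $C_-$ is uniformly bounded
on $L^2$ \cite{Da}. The vector $\widetilde E=E\,{\rm diag}(1,c_0^{-1})$ satisfies
$\widetilde E_-=(1,0)+C_-(\widetilde E_-\widetilde\Delta)$. Hence
$\|\widetilde E_--(1,0)\|_2\lesssim\|\widetilde\Delta_{1\bullet}\|_2$. The coefficient of
$1/\lambda$ in $\widetilde E$ is $-\frac1{2\pi i}\int\widetilde E_-\widetilde\Delta\,d\lambda$.
\end{proof}

\subsection{The front of the shock}

For $j=0,1,2,\dots$ define
\begin{equation}\label{Xj}
X_j=\frac43\tau+\frac12\log\frac{2\,j!\,\Gamma(j+\frac32)\,\eps}{\pi\,(16\tau)^{2j+3/2}}.
\end{equation}
For fixed $j$ we have $X_j-X_{j+1}=\log\tau+\OO(1)$.

\begin{proposition}\label{front}
Fix an integer $N\ge0$. If $\tau$ is large and $X_N\le0$, then
\[
V_\gamma/|s|=\frac12-\sum_{j=0}^N\sech^2X_j+\OO_N(\tau^{-1}).
\]
\end{proposition}

\begin{proof}
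The hypothesis gives $\eps\lesssim\tau^{2N+3/2}e^{-8\tau/3}$. Let $n\le N$ be the least index with
$X_n\le0$, and put $X_{-1}=+\infty$. Take $b=1$ in RH problem \ref{rhp}, and set
\[
p=\sqrt{\lambda+1},\quad G=\tfrac43p^3,\quad\eta=(p+1)^{1/2-2n}e^{\tau G},\quad
\mathcal D={\rm diag}(\eta,\sqrt\lambda/\eta),\quad\mathcal T=\mat10{(1+\rho)^{-1}}1.
\]

\textbf{Step 1: The local problem at $0$.} By \eqref{jump}, the vector $\Psi\mathcal T=(f_0,g)$
satisfies $f_{0,+}=f_{0,-}$ and $g_++g_-=\varpi f_0$ on $(-1,0)$. So
$\Psi\mathcal T\mathcal D^{-1}$ is bounded at $0$, and its jump is upper unitriangular with
entry $-2\pi i\omega$, where
\[
\omega(\lambda)=\frac{\varpi\eta^2}{2\pi|\lambda|^{1/2}}>0.
\]
Let $\pi_j$ be the monic orthogonal polynomials for $\omega$ on $(-\frac12,0)$, with squared
norms $\chi_j$. The matrix of Fokas, Its and Kitaev \cite{FIK},
\[
Y=\mat{\pi_n}{\int\frac{\pi_n\omega\,dx}{\lambda-x}}
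{\chi_{n-1}^{-1}\pi_{n-1}}{\chi_{n-1}^{-1}\int\frac{\pi_{n-1}\omega\,dx}{\lambda-x}},
\]
has the same jump on $(-\frac12,0)$, is bounded at $0$, and has determinant $1$. For $n=0$ its
second row is $(0,1)$.

Near $0$ we have $2G=\frac83+4\lambda+\OO(\lambda^2)$. Substitute $x=-x'/(4\tau)$. By Laplace's
method, the moments of $\omega$ become a fixed multiple of those of the Laguerre weight
$x'^{1/2}e^{-x'}$, up to factors $1+\OO(1/\tau)$. Thus, for $j\le N$,
\[
\chi_j=\frac{\eps e^{8\tau/3}}{2^{4n}\pi}\,\frac{j!\,\Gamma(j+\frac32)}{(4\tau)^{2j+3/2}}
\big(1+\OO(\tau^{-1})\big),
\]
and $\pi_j=\lambda^j(1+\OO(1/\tau))$ on $|\lambda|=\frac14$. On this circle orthogonality gives
\[
\lambda^{j+1}\int\frac{\pi_j\omega\,dx}{\lambda-x}
=\chi_j+\int\frac{x^{j+1}\pi_j\omega\,dx}{\lambda-x}=\chi_j\big(1+\OO(\tau^{-1})\big).
\]
Near $\lambda=-\frac14$ one deforms the path, using that $\omega$ is analytic there. Hence
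\[
Y\lambda^{-n\sigma_3}=I+\frac4\lambda\mat0{e^{2X_n}}{e^{-2X_{n-1}}}0+\OO(\tau^{-1}),
\qquad|\lambda|=\tfrac14.
\]
Both exponentials are at most $1$, and their product is $\OO(\tau^{-2})$. We drop the smaller one
and write $Y\lambda^{-n\sigma_3}=I+Q/\lambda+\OO(1/\tau)$, with $Q$ nilpotent. Put
$(\varsigma,X)=(1,X_n)$ if the upper entry is kept, and $(\varsigma,X)=(-1,X_{n-1})$ otherwise.

\textbf{Step 2: The outer parametrix.} Let $\beta=-\tanh X$, and define
\[
\mathbf n(p)=\begin{pmatrix}p+\beta\\1-\beta^2-p(p+\beta)\end{pmatrix},\quad
S=p^{-1/2}\Big(\frac{\mathbf n(p)}{\varsigma+p},\ \frac{\mathbf n(-p)}{\varsigma-p}\Big),\quad
\Pi^{\rm out}=S\lambda^{n\sigma_3}\mathcal D.
\]
Then $\det S=2$. The first column of $\Pi^{\rm out}$ is
\[
\Big(1+\frac1p\Big)^{1/2}\Big(\frac{p-1}{p+1}\Big)^ne^{\tau G}\,\frac{\mathbf n(p)}{\varsigma+p},
\]
and the second is obtained by $p\mapsto-p$. So $\Pi^{\rm out}$ has the jump $\sigma_1$ on
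$(-\infty,-1)$, the jump $\sigma_3$ on $(-1,0)$, and the required form at infinity. One computes
$p_0=\sech^2X-\frac12$ and $w_0=0$.

We have $\mathbf n(\pm1)=(\beta\pm1)(1,-\beta)^{\rm T}$ and $(1-\beta)/(1+\beta)=e^{2X}$. For
$\varsigma=1$, the second column of $S$ therefore has a simple pole at $\lambda=0$ whose residue
is $4e^{2X}$ times the first column. For $\varsigma=-1$, the first column has residue $4e^{-2X}$
times the second. In both cases $S(I-Q/\lambda)$ is analytic at $0$.

\textbf{Step 3: The error.} In $|\lambda|<\frac14$ let
$\Pi=S(I-Q/\lambda)Y\mathcal D\mathcal T^{-1}$. Then $E$ is analytic in this disc. In
$|\lambda+1|<\frac14$ define $\Pi$ by Lemma \ref{airy}, with $Z=I$ and
$\frac23\xi^{3/2}=\tau G$. Elsewhere let $\Pi=\Pi^{\rm out}$.

The bounds on $S^{\pm1}$ outside the discs are uniform in $\beta\in[-1,1]$. On
$|\lambda|=\frac14$ we have $\Delta=\OO(1/\tau)$, by Step 1 and because $\re G\ge c$ there. On
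$|\lambda+1|=\frac14$ the same bound follows from Lemma \ref{airy}. On the rays outside the disc,
$G=-\frac43|\lambda+1|^{3/2}$. On $[-\frac34,-\frac14]$ the quantities $\rho-1$,
$\varpi e^{2\tau G}$ and $e^{-2\tau G}$ are $\OO(e^{-c\tau})$. The jumps inside the Airy disc are
also $\OO(e^{-c\tau})$. So $\Delta=\OO(1/\tau)$ in $L^1\cap L^\infty$.

Lemma \ref{sn} with $c_0=1$ and \eqref{VE} now give
$V_\gamma/|s|=\frac12-\sech^2X+\OO(1/\tau)$. Every other term of the sum satisfies
$\sech^2X_j\le4e^{-2|X_j|}=\OO(1/\tau)$.
\end{proof}

\subsection{The collisionless shock}\label{shock}

For $0<a<\frac12$ put $b=1-a$, $d=b-a$ and
\[
\ell=2\int_a^b\sqrt{\frac{(x-a)(b-x)}x}\,dx,\qquad
\Omega=2\int_0^a\sqrt{\frac{(a-x)(b-x)}x}\,dx,\qquad\nu=\tau ad^2.
\]
Elliptic and theta functions have modulus $\sqrt{d/b}$, with quarter periods $K$ and $K'$. We
determine $a$ from
\begin{equation}\label{aeq}
\eps\,a\,e^{2\tau\ell}=1,\qquad\nu\ge1,
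\end{equation}
and we set
\begin{equation}\label{U0}
U_0=K-\frac{2K}\pi\tau\Omega-\frac{K'}{2\pi}\log\frac ba.
\end{equation}

\begin{lemma}\label{aex}
Fix $N\ge1$. If $t$ is large, $s\le-1$ and $X_N\ge0$, then \eqref{aeq} has exactly one solution,
and this solution has $\nu\ge N$.
\end{lemma}

\begin{proof}
We have $\ell(0)=\frac43$ and $\ell'(a)=-2Kd/\sqrt b$. So $\ell\asymp d^2$, and
$\ell=\frac43-a\log\frac1a+\OO(a)$ as $a\to0$. The set $\{a:\nu\ge1\}$ is an interval. On it the
function $\log(\eps ae^{2\tau\ell})$ has derivative $1/a-4\tau Kd/\sqrt b<0$.

The hypothesis forces $\tau\gtrsim\log t$, so the equation $\nu=N$ has two roots. At the smaller
root the function equals $2X_N+\frac12\log\tau+\OO_N(1)>0$. At the larger root it equals
$\log\eps+\OO_N(1)<0$.
\end{proof}

\begin{proposition}\label{ell}
There is an absolute constant $N_0$ such that, if \eqref{aeq} holds with $\nu\ge N_0$, then
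\[
V_\gamma/|s|=\tfrac12-b\dn^2U_0+\OO(d/\nu),
\]
with an absolute implied constant.
\end{proposition}

The proof takes up the rest of this subsection. By our choice of $\delta_0$ we may assume that
$\eps\le\tau^{-10}$.

\subsubsection{The $g$-function and the lens}

On $\mathbb C\setminus(-\infty,0]$ let
\[
G(\lambda)=\ell+2\int_0^\lambda\frac{\sqrt{x+a}\,\sqrt{x+b}}{\sqrt x}\,dx.
\]
We call $(-a,0)$ the band and $(-b,-a)$ the gap. On the band $G_++G_-=2\ell$. On the gap
$G_+-G_-=2i\Omega$, and $\re G$ increases from $0$ to $\ell$. On $(-\infty,-b)$ we have
$G_++G_-=0$. Since $a+b=1$, the difference $G-\vartheta$ is an odd power series in
$\lambda^{-1/2}$ near infinity.

Let $\Sigma_a$ be the pair of rays $-a+e^{\pm i\pi/6}\RR_+$. Adding arguments shows that
$\arg(G'd\lambda)\in[\frac{5\pi}6,\pi]$ along the upper ray of $\Sigma_b$, and that
$|\arg(G'd\lambda)|\le\frac\pi4$ along $\Sigma_a$. Integrating from the vertices, we get
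\begin{equation}\label{sign}
\re G\le-\frac12\int|G'||d\lambda|\ \text{ on }\Sigma_b,\qquad
\re G-\ell\ge\frac12\int|G'||d\lambda|\ \text{ on }\Sigma_a.
\end{equation}
In the sector $|\arg(\lambda+a)|<\pi/6$ we replace $\Psi=(f,g)$ by $(f-\rho g/\varpi,\,g)$, and
we keep the name $\Psi$. The expansion at infinity is unchanged. At $0$ we now have
$\Psi=(\OO(\lambda^{-1/2}),\OO(\lambda^{1/2}))$, and on the band
\begin{equation}\label{band}
\Psi_+=\Psi_-\mat0\varpi{1/\varpi}0.
\end{equation}

\subsubsection{Outer parametrix}

The relation $\lambda=b\cs^2z$ maps the rectangle $0<\re z<K$, $|\im z|<K'$ onto
$\mathbb C\setminus(-\infty,0]$. We have $z_+=-z_-$ on $(-\infty,-b)$, $z_+=z_--2iK'$ on the gap,
and $z_+=2K-z_-$ on the band. So the domain
$\mathcal R=\mathbb C\setminus((-\infty,-b]\cup[-a,0])$ is a cylinder. With Jacobi's functions
${\rm H}$ and $\Theta$, put
\[
\psi_U=\sqrt b\,\frac{{\rm H}'(0)\,\Theta(z+U)}{\Theta(U)\,{\rm H}(z)},\qquad U\in\RR.
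\]
Then $\psi_U\sim\sqrt\lambda$ at infinity. The periodicity relations give
\begin{equation}\label{psij}
\psi_{U,+}=\begin{cases}-\psi_{-U,-}&\text{on }(-\infty,-b),\\
e^{i\pi U/K}\psi_{U,-}&\text{on the gap},\\ \psi_{-U,-}&\text{on the band}.\end{cases}
\end{equation}
The addition formula gives
\[
\psi_U\psi_{-U}=\lambda+\mu,\qquad\mu=b\dn^2U\in[a,b].
\]
Replacing $U$ by $U+K$ replaces $\mu$ by $ab/\mu$.

By \eqref{psij} and real symmetry, $|\psi_{\pm U}|$ is single-valued on $\mathcal R$, and
$|\psi_{\pm U}|^2=|\lambda+\mu|$ on $\partial\mathcal R$. Let
$J=(\sqrt\lambda+\sqrt{\lambda+a})^2$. Then $|J|\asymp|\lambda|+a$, and $|J|=a$ on the band. The
functions $(\sqrt{\lambda+b}+\sqrt d)^2$ and $\mu J/a$ are analytic and zero-free on $\mathcal R$.
They have order $\lambda$ at infinity, and their moduli dominate $|\lambda+\mu|$ on
$\partial\mathcal R$. The maximum principle gives
\begin{equation}\label{max}
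|\psi_{\pm U}|^2\lesssim\min\Big\{|\lambda+b|+d,\ \frac\mu a(|\lambda|+a)\Big\},
\end{equation}
uniformly in $a$ and $U$.

Next we construct a Szeg\H o function $D$. Let $\log|D|^2-\log|\lambda/J|$ be the bounded harmonic
function on $\mathcal R$ for which
\[
|D|^2=1\ \text{on }(-\infty,-b),\qquad
|D|^2=\varpi e^{2\tau\ell}=\frac{|\lambda|}a\Big(1+\frac{\eps\lambda}4\Big)\ \text{on the band}.
\]
Its boundary values are uniformly bounded, so
\begin{equation}\label{D}
|D|^2\asymp|\lambda|/(|\lambda|+a).
\end{equation}
Let $D$ be the analytic function on $\mathbb C\setminus(-\infty,0]$ with this modulus which is
positive on $\RR_+$. Then $D_+D_-=|D|^2$ on $\partial\mathcal R$, and by reflection $\log D$ is
odd and analytic in $z$ near $0$.

The mean of $\log|D|$ over a circle $\re z={\rm const}$ of the cylinder is linear in $\re z$.
Hence $\log D-\mathfrak mz/K$ has period $2iK'$, where $\mathfrak m$ is the mean over $\re z=K$. On
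the gap, therefore, $D_+=e^{-2iK'\mathfrak m/K}D_-$. For $z=K+ix$ we have
$|\lambda|=a\sn^2(x,\sqrt{a/b})$. The classical integral of $\log\sn$, which also enters the
phase in \cite{DVZ} and is proved in \cite{AM}, gives
\[
\mathfrak m=\frac1{K'}\int_0^{K'}\log\sn(x,\sqrt{a/b})\,dx+\OO(\eps)
=\frac14\log\frac ba-\frac{\pi K}{4K'}+\OO(\eps).
\]
We now fix
\[
U=\frac K2-\frac{2K'\mathfrak m}\pi-\frac{2K}\pi\tau\Omega=U_0+\OO(\eps K')
\]
and define
\[
\Pi^{\rm out}=(\lambda+a)^{-1/4}(\lambda+b)^{-1/4}
\mat{\psi_U}{\psi_{-U}}{-\sqrt\lambda\,\psi_{U+K}}{\sqrt\lambda\,\psi_{-U-K}}
D^{-\sigma_3}e^{\tau G\sigma_3}.
\]
By \eqref{psij}, it has the jump $\sigma_1$ on $(-\infty,-b)$ and the jump \eqref{band} on the
band. Across the gap its first column is multiplied by
$-i\exp(i\pi U/K+2iK'\mathfrak m/K+2i\tau\Omega)=1$, and its second column by $-1$.

The function $\det\Pi^{\rm out}/\sqrt\lambda$ has no jumps, has removable singularities, and tends
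to $2$. So it equals $2$. The form at infinity is as required. From the product formula we get
\begin{equation}\label{p0}
p_0=\mu-\tfrac12,\qquad w_0^2=4(1-\mu-ab/\mu)=\OO(1).
\end{equation}
By \eqref{D}, the vector $\Psi(\Pi^{\rm out})^{-1}$ is $\OO(\lambda^{-1/2})$ at $0$. It has no
jump near $0$, so it is analytic there.

\subsubsection{Local parametrices and the error}

Let $\mathcal U_a$ and $\mathcal U_b$ be the discs about $-a$ and $-b$ of radii $c_1ad$ and $c_1d$,
where $c_1$ is a small absolute constant. Outside them put $\Pi=\Pi^{\rm out}$. Inside them define
$\Pi$ by Lemma \ref{airy}, with the following data for $\pm\im\lambda>0$:
\begin{align*}
\mathcal U_b:&\quad\tfrac23\xi^{3/2}=\tau(G-G_\pm(-b)),&&Z=I,&&\Lambda=\nu/a;\\
\mathcal U_a:&\quad\tfrac23\xi^{3/2}=\tau(G_\pm(-a)-G),&&Z=\pm i\mat0{-\varpi}10,&&\Lambda=\nu.
\end{align*}
Matrix multiplication shows that $\Psi Z$ and $\Pi^{\rm out}Z$ have the jumps required in that
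lemma. The bounds on $\arg(G'd\lambda)$ place the rays in $\frac\pi2\le|\arg\xi|\le\frac{5\pi}6$.

Let $\Gamma_a$ consist of $\partial\mathcal U_a$ and the parts outside $\mathcal U_a$ of $\Sigma_a$
and of the adjacent half of the gap. Define $\Gamma_b$ in the same way. On each of them, let
$\mathsf r\ge1$ be the distance to the centre of the disc divided by its radius. Put
\[
M=(4\lambda)^{-1/4}\Pi^{\rm out}e^{-\tau G\sigma_3},\qquad c_0=\mu/a\in[1,1/a].
\]
Then $\det M=1$. We claim that
\begin{equation}\label{Mb}
|M|^2\lesssim\mathsf r\ \text{ on }\Gamma_b,\qquad
|c_0^{-\sigma_3/2}M|^2\lesssim\mathsf r\ \text{ on }\Gamma_a.
\end{equation}
On both contours $|\lambda|\gtrsim a$, so $|D|\asymp1$. On $\Gamma_b$ we have $|\lambda|\gtrsim1$
and $|\lambda+a|\asymp|\lambda+b|\gtrsim d$. The first bound in \eqref{max} then gives
$|M|^2\lesssim|\lambda|^{1/2}$. The same holds on $\Gamma_a$ if $a\ge\frac1{10}$, and in that case
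$c_0\asymp1$. If $a<\frac1{10}$, then on $\Gamma_a$ we have
$|\lambda|\asymp|\lambda+a|\asymp a\mathsf r$ and $|\lambda+b|\gtrsim1$. The second bound in
\eqref{max} gives $|M_{1j}|^2\lesssim c_0$ and
$|M_{2j}|^2\lesssim|\lambda|/\mu\lesssim\mathsf r/c_0$. This proves \eqref{Mb}.

On the rays and on the gap, $|G'|\gtrsim d$ at distance at least half a radius from the centres.
With \eqref{sign}, this gives, off the circles,
\[
\tau|\re G-\ell|\gtrsim\nu\mathsf r\ \text{ on }\Gamma_a,\qquad
\tau|\re G|\gtrsim\nu\mathsf r/a\ \text{ on }\Gamma_b.
\]
At the midpoint of the gap, both $\tau\re G$ and $\tau(\ell-\re G)$ are at least
$c\tau d^2=c\nu/a$.

Off the circles, $\Delta$ is the conjugate by $M$ of a matrix with the following non-zero
entries, up to sign. On $\Sigma_b$ the entry is $\rho e^{2\tau G}$. On $\Sigma_a$ it is
$\rho\varpi^{-1}e^{-2\tau G}=\OO(e^{-2\tau(\re G-\ell)})$. On the gap, the off-diagonal entries
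are $e^{-2\tau G}$ and $\varpi e^{2\tau G}=\OO(a^{-1}|\lambda|e^{-2\tau(\ell-\re G)})$, and the
diagonal is the scalar $\rho-1=\OO(\eps)$. So all off-diagonal entries are
$\OO(e^{-c\nu\mathsf r})$ on $\Gamma_a$ and $\OO(e^{-c\nu\mathsf r/a})$ on $\Gamma_b$.

On each circle, the matrix $\mathcal N$ of Lemma \ref{airy} is a constant multiple of $M$ times a
matrix which is bounded together with its inverse. At $-a$ this uses $|\varpi|e^{2\tau\ell}\asymp1$.
By \eqref{Mb}, $\widetilde\Delta=\OO(1/\nu)$ on $\partial\mathcal U_a$ and $\Delta=\OO(a/\nu)$ on
$\partial\mathcal U_b$. Inside both discs $|\varpi|e^{\frac43\xi^{3/2}}\lesssim e^{-c\nu/a}$ for
$\xi>0$, so the interior jumps obey the same bounds. Altogether, for $p=1,2,\infty$,
\[
\|\widetilde\Delta\|_p\lesssim\frac{(ad)^{1/p}}\nu\ \text{ on $\Gamma_a$ and in $\mathcal U_a$},
\qquad
\|\Delta\|_p\lesssim\frac{a\,d^{1/p}}\nu\ \text{ on $\Gamma_b$ and in $\mathcal U_b$}.
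\]
Conjugation enlarges only the $(2,1)$ entry, by the factor $c_0\le1/a$. So on the whole contour
$\|\widetilde\Delta_{21}\|_p\lesssim d^{1/p}/\nu$, and the other entries have norms
$\OO((ad)^{1/p}/\nu)$.

For $\nu\ge N_0$, Lemma \ref{sn} gives $|E_1|\lesssim d/\nu$ and
$|E_2|\lesssim c_0ad/\nu\le d/\nu$. By \eqref{VE} and \eqref{p0},
$V_\gamma/|s|=\frac12-\mu+\OO(d/\nu)$. Finally $|\partial_U\mu|\le d$, so replacing $U$ by $U_0$
costs $\OO(\eps dK')=\OO(\eps)$. This proves Proposition \ref{ell}.\qed

\subsection{Painlev\'e and shock asymptotics}

\begin{theorem}\label{main}
Let $q$ solve \eqref{mkdv}--\eqref{data}. Let $R$, $W$ and $y_0$ be given by \eqref{TR} and
\eqref{y0}, and let $u$ be the Painlev\'e II transcendent \eqref{PII}. Put
\[
s=\frac{x+6t+y_0}{(3t)^{1/3}},\qquad\tau=\Big(\frac{\max(-s,0)}2\Big)^{3/2},
\]
and, for generic data, $\eps=2|s|(3t)^{-2/3}W(0)^{-2}$. There are absolute constants
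$\delta_0,C,N_0>0$ such that the following hold as $t\to+\infty$, uniformly for
$|s|\le t^{\delta_0}$.
\begin{itemize}
\item[\rm(a)] For non-generic data,
\[
q(x,t)=-1+\frac{u'(s)-u(s)^2}{2(3t)^{2/3}}+\OO\big(\langle s\rangle^Ct^{-1}\big).
\]
\item[\rm(b)] For generic data, $u$ is the Hastings--McLeod solution. With
$\tilde s=s-\frac12(3t)^{-1/3}$,
\[
q(x,t)=-1+\frac{u'(\tilde s)-u(\tilde s)^2}{2(3t)^{2/3}}
+\OO\big(\langle s\rangle^Ce^{8\tau/3}\,t^{-4/3}\big).
\]
\item[\rm(c)] For generic data, fix $N\ge0$ and define $X_j$ by \eqref{Xj}. If $s\le-1$ and
$X_N\le0$, then
\[
q(x,t)=-1+\frac{|s|}{2(3t)^{2/3}}\Big(\sum_{j=0}^N\sech^2X_j-\frac12+\OO_N(\tau^{-1})\Big).
\]
\item[\rm(d)] For generic data, fix $N\ge N_0$. If $s\le-1$ and $X_N\ge0$, then \eqref{aeq} has a
unique solution $a$, and $\nu=\tau a(1-2a)^2\ge N$. With $b=1-a$ and $U_0$ from \eqref{U0},
\[
q(x,t)=-1+\frac{|s|}{2(3t)^{2/3}}\Big(b\dn^2\big(U_0,\sqrt{1-a/b}\,\big)-\frac12
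+\OO\Big(\frac{b-a}\nu\Big)\Big).
\]
The implied constant does not depend on $N$.
\end{itemize}
\end{theorem}

\begin{proof}
Insert Proposition \ref{reduce} into \eqref{qV}. The function $V_0=u^2-u'$ has polynomially
bounded derivatives, so
\[
\int_0^{h^{-1/2}}e^{-2\xi}V_0(s-h\xi)\,d\xi=\tfrac12V_0(s-h/2)+\OO(Lh^2).
\]
This gives (a) and (b). Using $V=V_\gamma+\OO(Lh^{1/3})$ and $|V_\gamma'|\le L$ instead, we get
\[
q=-1-\tfrac12h^2\big(V_\gamma(s)+\OO(Lh^{1/3})\big).
\]
For $s\le-1$ we have $Lh^{1/3}\le1/\tau$, and in (d) we have $1/\tau\le d/\nu$. So (c) follows
from Proposition \ref{front} when $\tau$ is large, and from (b) when $\tau$ is bounded. Part (d)
follows from Lemma \ref{aex} and Proposition \ref{ell}.
\end{proof}

\begin{remark}
Let $s_*=2^{-1/3}(\log t)^{2/3}$, so that $e^{8\tau/3}=t^{2/3}$ at $s=-s_*$. For
$|s|\le(1-\epsilon)s_*$, the error in (b) is smaller than $t^{-2/3}$ by a power of $t$. The
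constant in $s_*$ is sharp. Indeed, by (c) the $j$-th pulse is centred where $X_j=0$, that is, where
\[
\sqrt2\,|s|^{3/2}=\log t+\big(3j+\tfrac54\big)\log\log t+\OO(1),
\]
and its height is asymptotically twice the size of the Painlev\'e term.

For each $N\ge N_0$, parts (c) and (d) together cover $-t^{\delta_0}\le s\le-1$. The oscillation in
(d) has size $b-a$, so its relative error is $\OO(1/\nu)=\OO(1/N)$. For $s\le-(1+\epsilon)s_*$,
equation \eqref{aeq} gives $\ell\le\frac43-c$. Hence $a\ge c$ and
$\nu\asymp\tau\ell\asymp\log t$. The relative error there is $\OO(1/\log t)$, even as $b-a\to0$.
\end{remark}

\begin{corollary}\label{kdv}
Let $v$ solve $v_t-6vv_y+v_{yyy}=0$ with real Schwartz initial data. Define $R$, $W$ and $y_0$ from
$v(\cdot,0)$ by \eqref{TR} and \eqref{y0}, and put $s=(y+y_0)(3t)^{-1/3}$. Then Theorem
\ref{main} holds with $-1-v/2$ in place of $q$ and with $\tilde s=s$.
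\end{corollary}

\begin{proof}
Here $R$ is a Schwartz function, and Lemmas \ref{wiener} and \ref{ist} are classical. The bound
\eqref{small} follows from $\sup_t\|v\|_\infty<\infty$. Proposition \ref{reduce} and Step 1 of
Proposition \ref{recover} use nothing else about the solution. So $v=h^2V+\OO(e^{-ct})$, and we
conclude by Propositions \ref{reduce}, \ref{front} and \ref{ell}.
\end{proof}

\appendix

\section{Painlev\'e II and the Airy Kernel}

For $-1\le\kappa\le1$, the equation $u''=su+2u^3$ has a unique solution with $u\sim\kappa\Ai$ at
$+\infty$. It is real, smooth on $\RR$, and $\OO(\langle s\rangle^{1/2})$ \cite{HM,SA}. Its
derivatives are therefore polynomially bounded.

After translation, $A^2$ is the Airy kernel operator $\mathsf K$ on $L^2(s,\infty)$, and
$0\le\mathsf K<1$. Write $\varphi^\sharp(s)=((1-\kappa^2\mathsf K)^{-1}\varphi)(s)$ and
$I_{ij}=\langle\Ai^{(i)},(1-\kappa^2\mathsf K)^{-1}\Ai^{(j)}\rangle$. We use the following
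identities of Tracy and Widom \cite{TW}:
\[
u=\kappa\Ai^\sharp,\qquad I_{ij}'=-(\Ai^{(i)})^\sharp(\Ai^{(j)})^\sharp,
\]
and, for $\kappa=1$,
\[
(\Ai')^\sharp=u'+uI_{00},\qquad(\Ai'')^\sharp=su-uI_{01}+(\Ai')^\sharp I_{00}.
\]
The last one comes from $\Ai''=x\Ai$ and from the fact that $x\mathsf K-\mathsf Kx$ equals
$\Ai\otimes\Ai'-\Ai'\otimes\Ai$. Integrating successively from $+\infty$, we obtain
\begin{equation}\label{TW}
\langle\Ai^{(j)}_s,(1-A^2)^{-1}\Ai^{(j)}_s\rangle\le L,\qquad j=0,1,2.
\end{equation}
For $F=-\kappa\Ai$, the identity $(1-\kappa A)^{-1}=(1+\kappa A)(1-\kappa^2A^2)^{-1}$ gives
\begin{equation}\label{VAS}
[F,F]-F(s)=\big((1-\kappa A)^{-1}\kappa\Ai_s\big)(0)=u+\int_s^\infty u^2,\qquad
\text{so}\quad V=u^2-u'.
\end{equation}
Finally, Bothner \cite{B1} proved that the largest eigenvalue $\lambda_0$ of $\mathsf K$ satisfies
\[
1-\lambda_0\sim\sqrt\pi\,2^{9/4}|s|^{3/4}\exp\big(-\tfrac{2\sqrt2}3|s|^{3/2}\big),
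\qquad s\to-\infty.
\]
Hence, for all real $s$,
\begin{equation}\label{gap}
\|(1-A^2)^{-1}\|\lesssim e^{8\tau/3}.
\end{equation}

\section{Airy Model RH Problem}

We record the standard Airy parametrix in the form used above. Let
$\mathsf y_\pm=\sqrt\pi(\Bi\mp i\Ai)$. Take two conjugate arcs which start at $0$ and lie in
$\frac\pi2\le|\arg\xi|\le\frac{5\pi}6$. For $\pm\im\xi>0$, let the first row of $\mathcal A(\xi)$ be
$(\mathsf y_\pm,\mathsf y_\mp)$ to the left of the arcs, and
$(\mathsf y_\pm,\mathsf y_\mp-\mathsf y_\pm)$ to the right. Let the second row be the derivative of
the first. Then $\mathcal A$ has the three jumps \eqref{jump} with $\rho=1$ and $\varpi=0$, on the
arcs, on $\RR_-$ and on $\RR_+$ respectively. The matrix
\[
\mathcal A_\infty=\xi^{-\sigma_3/4}\mat1{\pm i}1{\mp i}e^{\frac23\xi^{3/2}\sigma_3},
\qquad\pm\im\xi>0,
\]
has the jumps $\sigma_1$ on $\RR_-$ and $\sigma_3$ on $\RR_+$. The asymptotics of the Airy
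functions give
\begin{equation}\label{Aas}
\mathcal Ae^{-\frac23\xi^{3/2}\sigma_3}
=\mathcal A_\infty e^{-\frac23\xi^{3/2}\sigma_3}\big(I+\OO(\xi^{-3/2})\big),\qquad\xi\to\infty.
\end{equation}

\begin{lemma}\label{airy}
Let $\xi$ be a conformal coordinate on a closed disc $\mathcal U$ centred on $\RR$. Assume that
$\xi$ is real on $\RR$, vanishes at the centre, and satisfies $|\xi|^{3/2}\asymp\Lambda\gg1$ on
$\partial\mathcal U$. Let $Z$ be invertible and analytic in each half of $\mathcal U$. Suppose that,
in the $\xi$-plane, $\Psi Z$ is bounded and has the jumps \eqref{jump}. Suppose also that
$\Pi^{\rm out}Z=\mathcal Ne^{\frac23\xi^{3/2}\sigma_3}$ has the jumps of $\mathcal A_\infty$, with
$\mathcal N^{\pm1}=\OO(\xi^{-1/4})$ at the centre. Put
\[
\Pi=\Pi^{\rm out}Z\mathcal A_\infty^{-1}\mathcal AZ^{-1}\ \text{ in }\mathcal U,\qquad
\mathcal C=\sup_{\partial\mathcal U}|\mathcal N|\,\sup_{\partial\mathcal U}|\mathcal N^{-1}|.
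\]
Then $E=\Psi\Pi^{-1}$ is bounded in $\mathcal U$. Its jump $I+\Delta$ satisfies
$|\Delta|\lesssim\mathcal C/\Lambda$ on $\partial\mathcal U$, and
\[
|\Delta|\lesssim\mathcal C\Lambda^{2/3}\Big(\sup_{\mathcal U}|\rho-1|
+\sup_{\mathcal U\cap\{\xi>0\}}|\varpi|e^{\frac43\xi^{3/2}}\Big)\quad\text{inside }\mathcal U.
\]
The same bounds hold for $\widetilde\Delta$ if $\mathcal N$ is replaced by
$c_0^{-\sigma_3/2}\mathcal N$ in $\mathcal C$.
\end{lemma}

\begin{proof}
The bound on the circle is \eqref{Aas}. The matrix
$\mathcal E=\Pi^{\rm out}Z\mathcal A_\infty^{-1}$ and its inverse have no jumps and are
$\OO(\xi^{-1/2})$ at the centre, so they are analytic. By the maximum principle,
$|\mathcal E^{\pm1}|\lesssim\Lambda^{1/6}\sup_{\partial\mathcal U}|\mathcal N^{\pm1}|$. Also
$(\mathcal Ae^{-\frac23\xi^{3/2}\sigma_3})^{\pm1}=\OO(\Lambda^{1/6})$ in $\mathcal U$.

After conjugation by $e^{\frac23\xi^{3/2}\sigma_3}$, the jumps of $\mathcal A$ are bounded. They
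differ from those of $\Psi Z$ by at most the bracket in the statement. Since
$E=\Psi Z\mathcal A^{-1}\mathcal E^{-1}$, the interior bound follows. The argument is unchanged
if $\Pi^{\rm out}$ is multiplied on the left by a constant matrix.
\end{proof}

\end{document}
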